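\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fX}{\mathfrak X}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\ZGW}{\mathrm Z'_{\mathrm{GW}}}
\newcommand{\ZPT}{\mathrm Z_{\mathrm{PT}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\cb}{\mathsf c_\beta}
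\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sP}{\mathsf P}
\newcommand{\sV}{\mathsf V}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\tK}{\widetilde{\mathsf K}}
\newcommand{\ha}{\widehat\alpha}

\title{A short proof of GW/PT under del Pezzo transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y\to\bar Y\rightsquigarrow X$ be a del Pezzo transition of projective threefolds. Lee, Wang and Wang used its double point model to show that the descendent GW/PT correspondence passes from $Y$ to $X$. We give a simpler proof. In either theory the partition function of $X$ is a product $\sY\sP^{-1}\sV$, where $\sY$ consists of invariants of $Y$, while $\sP$ and $\sV$ count curves through points in the two threefolds of the local model. Pardon's theorem then identifies the factor $\sP^{-1}\sV$ in the two theories. The proof needs no relative correspondence and no toric deformation, and it evaluates no relative invariant.
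\end{abstract}

\maketitle

\section{Introduction}

A \emph{geometric transition} $Y\searrow X$ joins two smooth projective threefolds through a singular one: $\phi\colon Y\to\bar Y$ is a crepant resolution, and $X$ is a smooth fiber of a smoothing $\fX\to\Delta$ of $\bar Y$. The transition is \emph{del Pezzo} when the exceptional set is a smooth surface $E$ contracted to a point. Its local model is $P\searrow V$, where $P=\bP_E(K_E\oplus\cO)$ and $V$ is a del Pezzo threefold containing $E$.

Lin and Wang \cite{LinW} showed that the descendent Gromov--Witten/Pandharipande--Thomas (GW/PT) correspondence (Conjecture~\ref{conj}) passes from $Y$ to $X$ in a conifold transition. Lee, Wang and Wang \cite[Theorem 3.19]{LWW} obtained the same conclusion for del Pezzo transitions, by way of the relative correspondence. They deform $E$ to a toric surface, and deduce from \cite[Theorem 2]{PP17} the correspondence for $P$ relative to each of its two sections. They then evaluate two relative series and reach $Y/E$ and $V/E$ by two inductions, the second of which uses Pardon's theorem on primary insertions \cite{Par}. We know of no other proof. The later results \cite{AJ,MR} concern rationality for superpositive classes and primary insertions on toric pairs, respectively.

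This note proves their theorem (Theorem~\ref{thm:main}) without comparing the two relative theories at all. The starting point is the same double point model of the smoothing, taken from \cite{LWW25} (see \eqref{eq:model} and Remark~\ref{rmk:model}). The four threefolds $X$, $Y$, $V$, $P$ arise by gluing one of two pieces to one of two caps. In each theory separately, the four degeneration formulas are matrix products
\[
 \sX=\sR\sfa,\qquad \sY=\sR\sfb,\qquad \sV=\sT\sfa,\qquad \sP=\sT\sfb .
\]
The matrix $\sP$ is triangular, and it is invertible because one fiber of $P\to E$ passes through each point. The relative invariants $\sR,\sT,\sfa,\sfb$ therefore cancel, leaving the transition formula
\[
 \sX=\sY\,\sP^{-1}\sV
\]
of Theorem~\ref{thm:formula}. Only point insertions occur in $\sP$ and $\sV$, and both $-K_P$ and $-K_V$ are nef. So Pardon's theorem finishes the proof.

The degenerations, the dimension count on the caps, and the use of point insertions on $V$ all come from \cite{LWW}. Cancelling relative series among four degenerations goes back, for scalar series, to Levine--Pandharipande \cite[\S 13]{LP} and Tzeng \cite{Tz}. Triangular relations between absolute and relative invariants appear in \cite{MP,HLR}, and universal factors are read off from a local model in the blow-up formulas of \cite{HHKQ,Ke}. What is added here is the matrix form of the cancellation, together with the observation that it makes the relative correspondence unnecessary.

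\section{Double Point Degenerations}

Cohomology has rational coefficients. Curve classes lie in $H_2(-,\bZ)$; one may equally work modulo torsion throughout.

\subsection{Del Pezzo Transitions}\label{sec:setup}

We write $M\rightsquigarrow M_0\cup_D W$ for a \emph{double point degeneration}. This is a flat projective family $\cW\to\Delta$ with smooth total space and smooth general fiber $M$, whose central fiber consists of two smooth threefolds meeting transversally along a smooth surface $D$. We shrink $\Delta$ freely, and assume that $\cW$ deformation retracts onto $\cW_0$.

Let $Y\searrow X$ be a del Pezzo transition with $\phi(E)=\{p\}$. By adjunction $N_{E/Y}=K_E$, and $E$ is a del Pezzo surface. Our setting is that of \cite[\S 2.1]{LWW}, in which the transition comes with the double point model $\cX\to\Delta$ of \cite[Proposition 1.10 and \S 4.1]{LWW25}:
\begin{equation}\label{eq:model}
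 X\rightsquigarrow Y\cup_E V,\qquad -K_V=2E,\qquad E\text{ ample on }V.
\end{equation}
It is obtained from $\fX$ by a finite base change and a weighted blow-up at $p$. The map $\cX\to\fX$ restricts to $\phi$ on $Y$ and sends $V$ to $p$.

Let $\pi\colon P=\bP_E(K_E\oplus\cO)\to E$, with fiber class $f$. Denote by $E$ and $H$ the sections with normal bundles $K_E$ and $-K_E$. Then
\begin{equation}\label{eq:P}
 H-E=-\pi^*K_E,\qquad -K_P=2H.
\end{equation}
The divisor $H$ is nef, since $H|_H$ is ample. As $-K_E$ is ample, every effective class $\lambda$ on $P$ satisfies
\begin{equation}\label{eq:tri}
 E\cdot\lambda\le H\cdot\lambda,\quad\text{with equality only if $\lambda$ is a multiple of $f$.}
\end{equation}

The model \eqref{eq:model} and the deformations to the normal cone of $E$ in $Y$, $V$ and $P$ form a square:
\begin{equation}\label{eq:four}
\begin{aligned}
 X&\rightsquigarrow Y\cup_E V, &\qquad\qquad Y&\rightsquigarrow Y\cup_{E=H}P,\\
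 V&\rightsquigarrow P\cup_E V, & P&\rightsquigarrow P\cup_{E=H}P.
\end{aligned}
\end{equation}
The left piece $(M_0,D)$ depends only on the row. The right piece $(W,D)$, which we call the \emph{cap}, depends only on the column. It is $(V,E)$ or $(P,H)$, and in both cases $-K_W=2D$.

\begin{remark}\label{rmk:model}
In \cite{LWW} the model \eqref{eq:model} is quoted for every del Pezzo transition. We rely on it to exactly the same extent, but regard it as part of the data, because a special smoothing may have to be moved before the model exists. For instance, for general forms $f_3$ and $f_2$, the smoothing $f_3(x)+twf_2(x)+t^4w^3=0$ of a cubic cone has monodromy of infinite order on $H^3$, which a degeneration to $P\cup_EV$ cannot have. Moving a smoothing within its local branch of the Hilbert scheme does not change the invariants. If some smoothing cannot be moved to one with a model, then neither proof applies to it.
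\end{remark}

\subsection{Topology: Curve Classes and Insertions}\label{sec:top}

For any degeneration in \eqref{eq:four}, let $U\subset M_0$ be the complement of a closed tubular neighborhood of $D$. We use the same $U$ along each row. The family is a submersion near the compact closure of $U$, so $U\subset\cW_0$ extends to a $C^\infty$ open embedding $U\times\Delta\hookrightarrow\cW$ over $\Delta$. In the right column we take the product embedding.

Thus $U$ is an open subset of both $M_0$ and $M$. The two complex structures on $TU$ are homotopic, so they give the same orientation and the same Chern classes. A class in $H^*_c(U)$, pulled back to $U\times\Delta$, extends by zero to $\cW$. The resulting class vanishes on $W$, and on each of $M_0$ and $M$ it is the extension by zero from $U$.

\begin{lemma}\label{lem:top}
For the degeneration \eqref{eq:model} the following hold.
\begin{enumerate}
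\item The map $H_2(X,\bZ)\to H_2(\cX,\bZ)$ is injective.
\item For $\gamma\in H^{>0}(\fX)$, the classes $\gamma|_X$ and $\phi^*\gamma$ are the extensions by zero of a single class in $H_c^*(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along $E$ the family has local equation $xy=t$. Up to homotopy, $\cX$ is thus obtained from $X$ by filling in the vanishing circles, that is, by attaching an oriented disc bundle over $E$ along its boundary. The Thom isomorphism gives $H_3(\cX,X;\bZ)\cong H_1(E,\bZ)=0$.

(2) The pullback of $\gamma$ to $\cX$ vanishes on $V$, and $\cX_0\setminus U$ deformation retracts onto $V$. Now use $H^*(\cX)\cong H^*(\cX_0)$ and the exact sequence $H^*_c(U)\to H^*(\cX_0)\to H^*(\cX_0\setminus U)$.
\end{proof}

\section{Quantum: GW/PT Correspondence}

In \S\ref{sec:abs} and \S\ref{sec:rel} we state the two enumerative results that we quote, Theorems~\ref{thm:Pardon} and~\ref{thm:deg}, and prove three short lemmas. Conventions follow \cite{PP14,PP17}.

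\subsection{Absolute Theories}\label{sec:abs}

Let $M$ be a smooth projective threefold and put $\cb=c_1(M)\cdot\beta$. For $A=\prod_{j=1}^\ell\tau_{\alpha_j-1}(\gamma_j)$ with $\gamma_j\in H^*(M)$ and $\alpha_j\ge1$, set
\begin{align*}
 \ZGW(M\mid A)_\beta&=\sum_g u^{2g-2}\int_{[\overline{\mathcal M}'_{g,\ell}(M,\beta)]^\vir}\prod_j\psi_j^{\alpha_j-1}\mathrm{ev}_j^*\gamma_j,\\
 \ZPT(M\mid A)_\beta&=\sum_n q^n\int_{[P_n(M,\beta)]^\vir}\prod_j\mathrm{pr}_{1*}\bigl(\mathrm{ch}_{\alpha_j+1}(\mathbb F)\cdot\mathrm{pr}_2^*\gamma_j\bigr).
\end{align*}
The stable maps may have disconnected domain but have no contracted connected component, and $\mathbb F$ is the universal sheaf on $P_n(M,\beta)\times M$. We extend both series linearly in $A$, over the fields $\bC(\!(u)\!)$ and $\bQ(\!(q)\!)$ respectively. In class $\beta=0$ their value is the constant term of $A$. The letter $\rZ$ stands for either series, and $\pt^r$ abbreviates $\tau_0(\pt)^r$.

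Let $\partial$ be the derivation $\tau_k(\gamma)\mapsto\tau_{k-1}(\gamma)$, with $\tau_{-1}=0$. Then
\begin{equation}\label{eq:string}
 \ZGW(M\mid\tau_0(1)A)_\beta=\ZGW(M\mid\partial A)_\beta,\qquad \ZPT(M\mid\tau_0(1)A)_\beta=0.
\end{equation}
The first identity is the string equation. The second holds because $\tau_0(1)$ has negative degree in PT theory.

For a partition $\ha$ of length $m$, let $\tau_{[\ha]}(\gamma)$ be the result of applying $\tau_{\ha_1-1}\otimes\dots\otimes\tau_{\ha_m-1}$ to the push-forward of $\gamma$ along the diagonal $M\to M^m$. For even classes $\gamma_j$, Pandharipande and Pixton \cite{PP14} define
\begin{equation}\label{eq:bar}
 \overline A=\sum_{\Pi}\prod_{S\in\Pi}B_S,\qquad
 B_S=\sum_{0<|\ha|\le|\alpha_S|}\tau_{[\ha]}\Bigl(\tK_{\alpha_S,\ha}\prod_{j\in S}\gamma_j\Bigr).
\end{equation}
Here $\Pi$ runs over the set partitions of $\{1,\dots,\ell\}$, $\alpha_S=(\alpha_j)_{j\in S}$, and the universal series $\tK_{\alpha,\ha}\in\bQ[i,c_1,c_2,c_3](\!(u)\!)$ are evaluated at the Chern classes of $M$. We need just one property of $\tK$: if all $\alpha_j=1$, then $\overline A=A$ \cite[\S 0.4]{PP17}.

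\begin{conjecture}[\cite{MNOP,PP14}]\label{conj}
For $(M,A)$ as above with even classes $\gamma_j$, and for every $\beta\neq0$:
\begin{enumerate}
\item $\ZPT(M\mid A)_\beta\in\bQ(q)$;
\item $(-q)^{-\cb/2}\,\ZPT(M\mid A)_\beta=(-iu)^{\cb}\,\ZGW(M\mid\overline A)_\beta$ under $-q=e^{iu}$.
\end{enumerate}
\end{conjecture}

Both statements are trivially true for $\beta=0$. If the $\gamma_j$ are homogeneous, the PT series vanishes unless $\cb$ equals $e=\sum_j(\alpha_j-2+\frac12\deg\gamma_j)$. Hence (2) is equivalent to
\begin{equation}\label{eq:conj}
 (-q)^{-e/2}\,\ZPT(M\mid A)_\beta=(-iu)^{e}\,\ZGW(M\mid\overline A)_\beta,
\end{equation}
because for $\cb\ne e$ each version says that the GW series is zero. In \eqref{eq:conj} the prefactors do not depend on $\beta$.

\begin{theorem}[{\cite[Theorem 1.7]{Par}}]\label{thm:Pardon}
Conjecture~\ref{conj} holds when $-K_M$ is nef and all $\alpha_j=1$.
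\end{theorem}

The next lemma is the only curve count in the proof.

\begin{lemma}\label{lem:fiber}
In both theories, $\rZ(P\mid\pt^r)_{rf}\ne0$ for all $r\ge0$.
\end{lemma}

\begin{proof}
The coefficient of $u^{-2r}$ in the GW series comes from domains with $\chi(\cO)=r$. A domain of class $rf$ has at most $r$ connected components, each with $\chi(\cO)\le1$. So it has exactly $r$, each of genus $0$ and class $f$, and by dimension each carries one point insertion. Since $\overline{\mathcal M}_{0,1}(P,f)\cong P$ is smooth of the expected dimension, each component contributes $1$, and the coefficient is $1$. The PT series is then nonzero by Theorem~\ref{thm:Pardon}.
\end{proof}

\begin{definition}
With $U$ as in \S\ref{sec:top}, an \emph{interior insertion} is a polynomial in $\tau_0(1)$ and the symbols $\tau_k(\gamma)$, where $k\geq0$ and $\gamma\in H^*_c(U)$ has any parity. Through extension by zero it defines an insertion on $M_0$ and an insertion on $M$. We denote all three by the same letter.
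\end{definition}

\begin{lemma}\label{lem:bar}
Let $A$ be an interior monomial in even classes. Then its transforms \eqref{eq:bar} on $X$ and on $Y$ are given by one interior insertion $\overline A$.
\end{lemma}

\begin{proof}
It is enough to treat each $B_S$. Suppose that all factors indexed by $S$ are $\tau_0(1)$. The identities $\overline{\tau_0(1)^s}=\tau_0(1)^s$ show, by induction on $|S|$, that on any threefold $B_S=\tau_0(1)$ if $|S|=1$ and $B_S=0$ otherwise.

In the remaining case some $\gamma_j$ with $j\in S$ has compact support in $U$. We may then form $\tK_{\alpha_S,\ha}\prod_{j\in S}\gamma_j$ in $H_c^*(U)\otimes\bC(\!(u)\!)$, using the Chern classes of $U$, and push it forward by the diagonal map $H_c^*(U)\to H^*_c(U^m)=H_c^*(U)^{\otimes m}$. This commutes with extension by zero to $X$ and to $Y$, since Poincar\'e duality turns all these maps into push-forwards in homology.
\end{proof}

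\subsection{Relative Theories}\label{sec:rel}

Consider one of the degenerations $M\rightsquigarrow M_0\cup_DW$ in \eqref{eq:four}, and fix a homogeneous basis of $H^*(D)$ containing $1$. A relative condition is a partition $\eta=\{(a_j,\delta_j)\}$ weighted by basis elements. It has size $|\eta|$, length $\ell(\eta)$ and a dual $\eta^\vee=\{(a_j,\delta_j^\vee)\}$. We write $\rZ(M_0/D\mid A\mid\eta)_\beta$ for the relative series of \cite[\S 1.1]{PP17}, where $|\eta|=D\cdot\beta$. With $\mathfrak z(\eta)=|\mathrm{Aut}(\eta)|\prod a_j$, the gluing factor $g(\eta)$ is $\mathfrak z(\eta)u^{2\ell(\eta)}$ in GW theory and $(-1)^{\ell(\eta)}\mathfrak z(\eta)(-q)^{-|\eta|}$ in PT theory.

\begin{theorem}[{\cite{Li,LiWu,MPT}; see \cite[\S 1.2]{PP14}}]\label{thm:deg}
Let $A$ be a monomial in descendents of classes on $\cW$, and let $\beta'\in H_2(\cW,\bZ)$. In either theory,
\[
 \sum_{\beta\mapsto\beta'}\rZ(M\mid A)_\beta
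 =\sum\pm\, g(\eta)\,\rZ(M_0/D\mid A_0\mid\eta)_{\beta_0}\,\rZ(W/D\mid A_1\mid\eta^\vee)_{\lambda}.
\]
The sum on the right is over all distributions $A=\pm A_0A_1$ of the factors, all effective classes with $\beta_0+\lambda=\beta'$, and all $\eta$ with $|\eta|=D\cdot\beta_0=D\cdot\lambda$.
\end{theorem}

\begin{lemma}\label{lem:glue}
There are scalars $N^W_\lambda$, depending only on the theory, the cap $(W,D)$ and the class $\lambda$, such that every interior insertion $A$ not involving $\tau_0(1)$ satisfies
\[
 \sum_{\beta\mapsto\beta'}\rZ(M\mid A)_\beta
 =\sum_{\rho\ge0}\ \sum_{\substack{\beta_0+\lambda=\beta'\\ D\cdot\beta_0=D\cdot\lambda=\rho}}\rZ\bigl(M_0/D\mid A\mid(1,1)^\rho\bigr)_{\beta_0}\,N^W_\lambda .
\]
\end{lemma}

\begin{proof}
The classes in $A$ extend to classes on $\cW$ that vanish on $W$, so only $A_1=1$ contributes in Theorem~\ref{thm:deg}. Put $\rho=|\eta|$. Since $-K_W=2D$, we have $c_1(W)\cdot\lambda=2\rho$. Let $s\le2\ell(\eta)$ be the total complex degree of the weights of $\eta^\vee$.

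In GW theory the moduli space for the cap has virtual dimension $\rho+\ell(\eta)$, and the integrand has degree $s$. In PT theory the virtual dimension is $2\rho$, and the Nakajima class of $\eta^\vee$ has degree $\rho-\ell(\eta)+s$. In both cases a nonzero term requires $s=\rho+\ell(\eta)$. As $\ell(\eta)\le\rho$, this forces $\eta^\vee=(1,\pt)^\rho$ and $\eta=(1,1)^\rho$. Take $N_\lambda^W=g(\eta)\,\rZ(W/D\mid1\mid\eta^\vee)_\lambda$ for this $\eta$.
\end{proof}

\subsection{Correspondence}

Fix one of the two theories. Let $\Lambda$ be the ring of formal sums $\sum a_\beta v^\beta$ with coefficients in its field of scalars, where $\beta\in H_2(\cX,\bZ)$ runs over the classes of effective cycles in $\cX_0$, including $0$. For a class $\beta$ on $X$, $Y$ or $V$, the monomial $v^\beta$ refers to its image in $\cX$. For a class $\lambda$ on $P$ we put $v^\lambda=v^{\pi_*\lambda}$, using $E\subset\cX_0$.

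Given an interior insertion $A$ for \eqref{eq:model}, define for $r,k\ge0$
\begin{align*}
 \sX&=\sum_\beta\rZ(X\mid A)_\beta\,v^\beta, &
 \sY_k&=\sum_{E\cdot\beta=k}\rZ(Y\mid A)_\beta\,v^\beta,\\
 \sV_r&=\sum_\beta\rZ(V\mid\pt^r)_\beta\,v^\beta, &
 \sP_{rk}&=\sum_{E\cdot\beta=k}\rZ(P\mid\pt^r)_\beta\,v^\beta .
\end{align*}
We regard $\sY$ as a row and $\sV$ as a column. In the second line only classes with $\cb=2r$ occur, which means $E\cdot\beta=r$ on $V$ and $H\cdot\beta=r$ on $P$. These two sums are therefore finite. By \eqref{eq:tri} the matrix $\sP$ is lower triangular, and its diagonal entries are the scalars $\rZ(P\mid\pt^r)_{rf}$. So $\sP$ is invertible by Lemma~\ref{lem:fiber}.

Measure degrees by an ample class on $\cX_0$. Since $Y$ has finitely many effective classes of bounded degree, the row $\sY$ has only finitely many nonzero entries modulo monomials of degree above any given bound. The same holds for the row $\sR$ below. All the following products are therefore defined and associative.

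\begin{theorem}\label{thm:formula}
In either theory, and for every interior insertion $A$,
\[
 \sX=\sY\,\sP^{-1}\sV .
\]
\end{theorem}

\begin{proof}
The rules \eqref{eq:string} remove $\tau_0(1)$ in the same way on $X$ and on $Y$, so we may assume that it does not occur in $A$. For $r,\rho,k\ge0$ put
\begin{align*}
 \sR_\rho&=\sum_{E\cdot\beta=\rho}\rZ\bigl(Y/E\mid A\mid(1,1)^\rho\bigr)_\beta\,v^\beta, &
 \sfa_\rho&=\sum_{E\cdot\lambda=\rho}N^V_\lambda\,v^\lambda,\\
 \sT_{r\rho}&=\sum_{E\cdot\beta=\rho}\rZ\bigl(P/E\mid\pt^r\mid(1,1)^\rho\bigr)_\beta\,v^\beta, &
 \sfb_{\rho k}&=\sum_{H\cdot\lambda=\rho,\ E\cdot\lambda=k}N^P_\lambda\,v^\lambda .
\end{align*}
By dimension, only classes with $H\cdot\beta=r$ occur in $\sT_{r\rho}$. Hence $\sT$ and $\sfb$ are lower triangular by \eqref{eq:tri}.

Apply Lemma~\ref{lem:glue} to \eqref{eq:four}, with the insertion $A$ in the first row and $\pt^r$ in the second. Each deformation to the normal cone maps onto its general fiber, collapsing the exceptional copy of $P$ by $\pi$. So in all four cases the glued class $\beta$ satisfies $v^\beta=v^{\beta_0}v^\lambda$. In the right column $\beta=\beta_0+\pi_*\lambda$ and $E\cdot\beta_0=H\cdot\lambda$, so \eqref{eq:P} gives
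\[
 E\cdot\beta=H\cdot\lambda+K_E\cdot\pi_*\lambda=E\cdot\lambda .
\]
The four formulas thus read
\[
 \sX=\sR\sfa,\qquad\sY=\sR\sfb,\qquad\sV=\sT\sfa,\qquad\sP=\sT\sfb .
\]
Since $\sT_{rr}\sfb_{rr}=\sP_{rr}$ is a unit, both $\sT$ and $\sfb$ are invertible. Therefore
\[
 \sY\,\sP^{-1}\sV=(\sR\sfb)(\sfb^{-1}\sT^{-1})(\sT\sfa)=\sR\sfa=\sX.\qedhere
\]
\end{proof}

We can now prove the theorem of Lee, Wang and Wang.

\begin{theorem}[{\cite[Theorem 3.19]{LWW}}]\label{thm:main}
Let $Y\searrow X$ be a del Pezzo transition with smoothing $\fX\to\Delta$, as in \S\ref{sec:setup}. Let $\gamma_1,\dots,\gamma_\ell\in H^*(\fX)$ be classes of even degree, and let $\alpha$ be a partition with $\alpha_j=1$ whenever $\gamma_j\in H^0(\fX)$. Put
\[
 A_X=\prod_j\tau_{\alpha_j-1}(\gamma_j|_X),\qquad A_Y=\prod_j\tau_{\alpha_j-1}(\phi^*\gamma_j).
\]
\begin{enumerate}[(a)]
\item If Conjecture~\ref{conj}\,(1) holds for $(Y,A_Y)$, then it holds for $(X,A_X)$.
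\item If Conjecture~\ref{conj}\,(2) also holds for $(Y,A_Y)$, then it holds for $(X,A_X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The column $\sC=\sP^{-1}\sV$ is the unique solution of the triangular system
\[
 \sum_{k\le r}\sP_{rk}\,\sC_k=\sV_r\qquad(r\ge0).
\]
Theorem~\ref{thm:Pardon} applies to $P$ and to $V$. It says that the PT system has coefficients in $\bQ(q)$, and that under $-q=e^{iu}$ its $r$-th equation becomes $(-q)^r(-iu)^{2r}$ times the $r$-th equation of the GW system. Hence the PT solution has coefficients in $\bQ(q)$ and turns into the GW solution.

By Lemma~\ref{lem:top}\,(1), distinct classes $\beta$ on $X$ give distinct monomials $v^\beta$. Taking the coefficient of $v^\beta$ in Theorem~\ref{thm:formula}, we find for every interior insertion $A$ that
\begin{equation}\label{eq:linear}
 \rZ(X\mid A)_\beta=\sum_{E\cdot\tilde\beta\ge0}C(\beta,\tilde\beta)\,\rZ(Y\mid A)_{\tilde\beta}.
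\end{equation}
Here $\tilde\beta$ is an effective class on $Y$, and $C(\beta,\tilde\beta)$ is the coefficient of $v^{\beta-\tilde\beta}$ in $\sC_{E\cdot\tilde\beta}$. The sum is finite, because $\tilde\beta$ has degree at most that of $\beta$. The coefficients $C(\beta,\tilde\beta)$ do not depend on $A$. By the previous paragraph they are rational functions of $q$, and they are the same in both theories.

After rescaling, each $\gamma_j$ of degree $0$ equals $1$. By Lemma~\ref{lem:top}\,(2), $A_X$ and $A_Y$ then come from one interior monomial $A$, and \eqref{eq:linear} in PT theory proves (a). By Lemma~\ref{lem:bar}, $\overline{A_X}$ and $\overline{A_Y}$ come from one interior insertion $\overline A$. Use \eqref{eq:linear} for $A$ in PT theory and for $\overline A$ in GW theory. This exhibits the identity \eqref{eq:conj} for $(X,A_X,\beta)$ as a linear combination of the identities \eqref{eq:conj} for $(Y,A_Y,\tilde\beta)$, which proves (b).
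\end{proof}

\begin{example}
As a check on Theorem~\ref{thm:formula}, let $X=V$ be a cubic threefold with hyperplane class $h$, and let $Y=P$. Take $A=\tau_0(h^2)^2$ and let $\beta$ be the class of a line. The classes $\tilde\beta$ that contribute to \eqref{eq:linear} are $f$ and $f+\delta$, where $\delta$ is one of the $27$ lines on $E$. In GW theory the disconnected terms cancel. Six lines pass through a general point of $V$, and the connected genus $0$ invariants of $A$ in the classes $f$ and $f+\delta$ are $3$ and $1$. The formula gives $6\cdot3+27=45$, which is the degree of the Fano surface of lines.
\end{example}

The new example of \cite{LWW}, the sextic in $\bP(3,2,1,1,1)$, follows by their argument. A toric deformation is needed only at this point, to verify the hypothesis on $Y$.

\begin{corollary}[{cf.\ \cite[Corollary 3.21]{LWW}}]
A smooth del Pezzo threefold $V$ of Picard number one satisfies Conjecture~\ref{conj} for all descendents of even classes of positive degree.
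\end{corollary}

\begin{proof}
Choose a smooth $E\in|{-\frac12}K_V|$. The degeneration $V\rightsquigarrow P\cup_EV$ is the model of the transition $P\searrow V$ through the projective cone over $E$. The hyperplane class extends to the smoothing, and its powers span the even cohomology of $V$. By Theorem~\ref{thm:main} it remains to treat $P$.

The surface $E$ is $\bP^1\times\bP^1$ or a blow-up of $\bP^2$. Iterated point blow-ups of $\bP^2$ of a given length form a smooth projective family over a connected base, and blowing up torus-fixed points gives a toric member. So $P$ deforms to a toric threefold, for which Conjecture~\ref{conj} holds by \cite[Theorem 7]{PP14}.
\end{proof}

\end{document}
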